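\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\title{The geography of aspherical complex surfaces of nonnegative signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every pair of integers $(\chi,K^2)$ with $8\chi\le K^2\le 9\chi$ is realized by an aspherical smooth projective surface. For some constant $\sigma_0$, every pair with $8\chi+\sigma_0\le K^2\le\frac{96}{11}\chi$ is realized. Every rational number between $2$ and $3$ occurs as a Chern slope. The surfaces come from branched covers, in general not Galois, of an abelian surface along four elliptic curves.
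\end{abstract}

\maketitle

\section{Introduction}

A compact complex surface is aspherical if its universal cover is contractible. The geography problem for such surfaces asks which values of $\chi=\chi(\mathcal O)$ and $K^2$ they can have. The known examples of general type include quotients of the ball and of the bidisk, Kodaira fibrations \cite{CR}, Mostow--Siu surfaces \cite{MS}, branched covers and toroidal compactifications of ball quotients \cite{HS,ST}, and certain Kummer covers of the plane \cite{Panov}. Albanese, Di Cerbo and Lombardi \cite[Section~2]{ADL} point out that few constructions are available, and that the signature is nonnegative whenever it has been computed. Nonnegative signature places a surface in the sector
$$8\chi\le K^2\le 9\chi.$$
Kodaira fibrations have signature divisible by four \cite{Meyer}, so they miss at least three quarters of the lattice points of this sector. The general results on Chern slopes \cite{RU,Sommese} do not address asphericity. In this paper we show that aspherical surfaces realize almost all lattice points of the sector. We work with a configuration of four elliptic curves due to Hirzebruch \cite{Hirz}.

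Let $\zeta=e^{\pi i/3}$, $E=\CC/\ZZ[\zeta]$ and $A=E\times E$, with coordinates $(x,y)$. Consider the homomorphisms
$$\phi_1=x,\qquad \phi_2=y,\qquad \phi_3=x-y,\qquad \phi_4=x-\zeta y$$
from $A$ to $E$. Since $\zeta$ and $1-\zeta$ are units, any two of them give an isomorphism $A\to E\times E$. So their kernels $T_1,\dots,T_4$ meet only at the origin. Let $\hat A$ be the blowup of $A$ at the origin and $R$ the exceptional curve, and write $T_i$ also for the proper transforms. Then $D=R+T_1+\dots+T_4$ has normal crossings, and its five components have self-intersection $-1$.

Every nonempty finite list of odd positive integers is the list of ramification indices over $0$ of a connected cover $f\colon C\to E$ that is unbranched elsewhere. Indeed, a permutation of $d$ letters with these cycle lengths is even. It is therefore a product of two $d$-cycles \cite{Bertram}, and hence a commutator $[a,b]$ in which $a$ is a $d$-cycle. We call the list the \emph{type} of $f$. Entries equal to $1$ are allowed.

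Our first family is obtained by pulling back four such covers along $\phi_1,\dots,\phi_4$ and resolving the singularities. The second is obtained by pulling back one such cover to a fixed branched cover of $\hat A$. In both cases the Chern numbers depend additively on the entries of one of the types.

\begin{theorem}\label{main}
Call a pair of integers $(\chi,K^2)$ realizable if it is the pair of invariants of an aspherical smooth projective surface.
\begin{enumerate}
\item[(a)] There is a constant $\sigma_0$ such that every pair with
$$8\chi+\sigma_0\le K^2\le \tfrac{96}{11}\chi$$
is realizable.
\item[(b)] The realizable pairs have density one in the sector $8\chi\le K^2\le 9\chi$. That is, only $o(B^2)$ of the pairs in this sector with $\chi\le B$ are not realizable.
\item[(c)] Every rational number in $[2,3]$ is the slope $c_1^2/c_2$ of an aspherical smooth projective surface.
\end{enumerate}
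\end{theorem}

An aspherical projective surface contains no rational curves, so all these surfaces have ample canonical bundle. The theorem leaves a set of density zero in the sector undecided. It says nothing about the question in \cite{ADL} of whether negative signature can occur.

The proof uses several known techniques. Sommese \cite{Sommese} varied Chern numbers by base change. Non-Galois covers in which a diagonal is branched on only some of the sheets are used by Szab\'o \cite{Szabo}. Our study of links follows the method of Panov \cite{Panov}, and our treatment of cusps follows Hummel and Schroeder \cite{HS}.

Section 2 computes the Chern numbers of covers of $\hat A$. Sections 3 and 4 construct the two families, and Sections 5 and 6 prove that they are aspherical.

\section{Chern numbers of the covers}

We use the Euler number $e=12\chi-K^2$ and the signature $\sigma=K^2-8\chi$. Integer pairs $(\chi,K^2)$ correspond to points of the lattice
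$$\Lambda=\{(e,\sigma)\in\ZZ^2 : e+\sigma\equiv 0 \bmod 4\},$$
on which $(\chi,\sigma)$ are integral coordinates. We call $\sigma/e$ the \emph{ratio} of a vector. The lines $K^2=8\chi$, $\frac{96}{11}\chi$, $9\chi$ have ratios $0$, $\frac29$, $\frac13$, and $c_1^2/c_2=2+3\sigma/e$.

Let $\hat S\to\hat A$ be a finite cover, unbranched outside $D$, with $\hat S$ smooth. Suppose that the preimage of a tubular neighborhood of $R$ is a disjoint union of open sets, called blocks, with the following property. At all points of a given block over $T_i\cap R$ the cover has the same local form $(s,t)\mapsto(s^{l_i},t^m)$, where $s=0$ lies over $T_i$ and $t=0$ lies over $R$. We say that the block has indices $(l_1,\dots,l_4;m)$.

\begin{proposition}\label{chern}
The numbers $e(\hat S)$ and $3\sigma(\hat S)$ are sums over the blocks. A block with $w$ sheets contributes
$$e=w\Big(3-\frac2m-\Big(1-\frac1m\Big)\sum_i\frac1{l_i}\Big),\qquad
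3\sigma=w\Big(2-\frac1{m^2}-\sum_i\frac1{l_i^2}\Big).$$
\end{proposition}

\begin{proof}
The strata $\hat A\setminus D$, $T_i\setminus R$, $R\setminus\bigcup T_i$ and $T_i\cap R$ have Euler numbers $3,-1,-2,1$. The numbers of preimages of their points are the sums over the blocks of $w$, $w/l_i$, $w/m$ and $w/(l_im)$. This gives $e$.

For a simple normal crossing divisor $\sum D_j$ on a surface, the residue sequence gives $2\,\mathrm{ch}_2(\Omega^1(\log\sum D_j))=3\sigma-\sum D_j^2$. For $(\hat A,D)$ this is $-3+5=2$. The logarithmic cotangent bundle pulls back to that of $\hat S$ with the reduced preimage $\sum \tilde D_j$ of $D$. So
$$3\sigma(\hat S)=2\deg(\hat S/\hat A)+\sum \tilde D_j^2.$$
The curves over one component of $D$ are disjoint. Hence such a curve, of degree $\delta$ over its image and with ramification index $l$, has self-intersection $-\delta/l$. It accounts for $\delta l$ sheets, and the formula follows.
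\end{proof}

\begin{lemma}\label{cone}
Let $V_1,\dots,V_k$ generate a lattice in the plane. Every lattice point that lies in the cone they span, and is far enough from its boundary, is a combination of the $V_j$ with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
Finitely many lattice points have the form $\sum t_jV_j$ with $0\le t_j<1$. Choose a positive integer $b$ such that each of them is an integer combination of the $V_j$ with coefficients at least $-b$. If $V$ is far enough inside the cone, then $V=\sum t_jV_j$ with real $t_j\ge b$. Now split each $t_j$ into its integer and fractional parts.
\end{proof}

\section{The first family}

Put $N=135$. Let $f_i\colon C_i\to E$, $i=1,\dots,4$, be covers as in the introduction. We take $f_1$ and $f_2$ of type $(N)$. For $f_3$ and $f_4$ we allow any types whose entries divide $N$. Let
$$\bar S=\{(p,z_1,\dots,z_4)\in A\times C_1\times\dots\times C_4 : f_i(z_i)=\phi_i(p)\text{ for all } i\}.$$
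Away from the origin of $A$ at most one $\phi_i$ vanishes, so $\bar S$ is smooth there. There is one point $P$ over the origin for each pair consisting of an entry $c$ of the type of $f_3$ and an entry $c'$ of the type of $f_4$. Near $P$ we have $x=u^N$, $y=v^N$, and $\bar S$ is given by
\begin{equation}\label{local}
z_3^{c}=u^N-v^N,\qquad z_4^{c'}=u^N-\zeta v^N .
\end{equation}
This is a complete intersection with at most an isolated singularity, so $\bar S$ is normal. The map $\bar S\to C_3\times C_4$ is finite, and $P$ is the only point in its fiber. So $\bar S$ is connected.

Let $\hat S$ be the normalization of $\hat A$ in the function field of $\bar S$. Substituting $v=us$, $z_3=u^{N/c}s_3$, $z_4=u^{N/c'}s_4$ in \eqref{local} gives
$$s_3^{c}=1-s^N,\qquad s_4^{c'}=1-\zeta s^N,$$
with $u$ free. The two polynomials have simple roots and no common root, so these equations define a smooth connected curve. The map to $\hat A$ is $(x,y/x)=(u^N,s^N)$, and the other chart is similar. Thus $\hat S$ is smooth, and $\hat S\to\bar S$ replaces $P$ by a single smooth curve $F_P$. A neighborhood of $F_P$ is a block with $N^2cc'$ sheets and indices $(N,N,c,c';N)$.

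If $c=c'=1$, then $P$ is a smooth point and $F_P$ is the exceptional curve of an ordinary blowup. Contract all these curves, and call the resulting smooth projective surface $S$. By Proposition~\ref{chern}, $(e(S),\sigma(S))$ is the sum over the points $P$ of the vectors $V(c,c')$ given by
\begin{equation}\label{Vcc}
\begin{aligned}
e&=cc'(3N^2-4N+2)-(c+c')N(N-1),\\
3\sigma&=cc'(2N^2-3)-N^2(c/c'+c'/c).
\end{aligned}
\end{equation}
The one exception is $V(1,1)$, where the contraction lowers $e$ by $1$ and raises $\sigma$ by $1$. Each $V(c,c')$ lies in $\Lambda$, since it comes from the surface with types $(c)$ and $(c')$.

Now let $f_3$ have one entry $1$ and $r$ entries $N$. An entry $c$ of the type of $f_4$ then contributes
$$V_c=V(1,c)+rV(N,c).$$

\begin{lemma}\label{gen1}
If $r\ge0$ is divisible by $2\cdot3\cdot5\cdot67\cdot269$, then $V_1,V_3,V_5,V_{15}$ generate $\Lambda$.
\end{lemma}

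\begin{proof}
We show that they span $\Lambda/p\Lambda$ for every prime $p$. For $p\le5$ we have $V_c\equiv V(1,c)$. In the coordinates $(\chi,\sigma)$,
$$V(1,1)=(67^2,0),\qquad V(1,3)=(26562,16197),\qquad V(1,5)=(47825,29155).$$
The first two vectors span for $p=2,5$. The first and third span for $p=3$.

Let $p\ge7$, and use the coordinates $(e,3\sigma)$. Put $d=1+rN$. By \eqref{Vcc},
$$V_c=c\alpha+\beta+\gamma/c\quad(c>1),\qquad V_1=\alpha+\beta+\gamma+(-1,3),$$
where $\beta=(-N(N-1)d,\,0)$, $\gamma=(0,\,-N^2d)$ and
$$\alpha=\big((3N^2-4N+2)d-N(N-1)(1+r),\ (2N^2-3)d-N^2-rN\big).$$
The numbers $3,5,15$ are distinct and nonzero modulo $p$. By the Vandermonde determinant the span contains $\alpha,\beta,\gamma$, and so it also contains $(-1,3)$. If $p\nmid d$, then $\gamma$ and $(-1,3)$ are independent. If $p\mid d$, then $\alpha\equiv-((N-1)^2,N^2-1)$. Its determinant with $(-1,3)$ is
$$-2(N-1)(2N-1)=-4\cdot67\cdot269.$$
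This is nonzero modulo $p$, because $p\mid d$ implies $p\nmid r$.
\end{proof}

\begin{proposition}\label{first}
There is a constant $\sigma_0$ such that every point of $\Lambda$ with $\sigma_0\le\sigma\le\frac29e$ is realized by a surface of the first family.
\end{proposition}

\begin{proof}
The vectors $V(1,1)$, $V(1,N)=V(N,1)$ and $V(N,N)$ have ratios
$$0,\qquad \rho=\frac{18221}{107739},\qquad \frac{36445}{161607}>\frac29.$$
For $r=0$, the vectors $V_1$ and $V_N$ have ratios $0$ and $\rho$. Fix also a value of $r$ as in Lemma~\ref{gen1}, so large that $V_N$ has ratio greater than $\frac29$. For this value $V_1$ has some ratio $\rho_1<\rho$. Choose $\rho'$ with $\rho_1<\rho'<\rho$.

For either value of $r$, every nonzero combination of the $V_c$, $c\mid N$, with nonnegative integer coefficients is realized by some $f_4$. Apply Lemma~\ref{cone}, with the first value of $r$ if $\sigma\le\rho'e$ and with the second if $\sigma\ge\rho'e$.
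\end{proof}

\section{The second family}

Call $n$ \emph{admissible} if $n=q_1q_2q_3$, where the $q_j$ are distinct primes congruent to $11$ modulo $36$, and no prime $p\ge5$ divides two of the numbers $q_j^2-1$. Fix such an $n$.

For a prime $q\mid n$, the equations $\sum a_i=\sum a_i^2=0$ in four variables define a smooth conic over $\FF_q$. It has $q+1\ge12$ points, and at most $8$ of them have a zero coordinate. So there are positive integers $a_1,\dots,a_4$, prime to $n$, with
$$\sum a_i\equiv\sum a_i^2\equiv0 \pmod n.$$
The divisor $H=\sum a_iT_i$ on $A$ has $H^2=(\sum a_i)^2-\sum a_i^2\equiv0$ modulo $n$. View $c_1(H)$ as an alternating form on $H_1(A;\ZZ)=\ZZ^4$. Its Pfaffian is $\pm H^2/2$. So modulo each $q\mid n$ the form has rank at most two, and it vanishes on a hyperplane. The three hyperplanes define an unramified cover $A'\to A$ of degree $n$. On $A'$ the class $c_1(H)$ is divisible by $n$, and so the line bundle $\mathcal O(H)$ has an $n$th root.

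Blow up the $n$ points of $A'$ over the origin. Let $X$ be the normalized cyclic cover of degree $n$ defined by this root and the total transform of $H$. The exceptional curves have multiplicity $\sum a_i\equiv0$ in the total transform. So the cyclic cover is totally ramified along the disjoint smooth curves over the $T_i$, and unramified elsewhere. Hence $X$ is smooth, and $X\to\hat A$ has degree $n^2$ and indices $(n,n,n,n;1)$.

Since $H\cdot T_1\equiv-a_1$ is a unit modulo $n$, none of the three hyperplanes contains $H_1(T_1)$. So the fibers of $\phi_1$ on $A'$ are connected. By total ramification over $T_2$, the general fiber of $\phi_1\colon X\to E$ is connected as well.

Let $f\colon C\to E$ have any type whose entries divide $n$, and let $S$ be the normalization of $X\times_EC$. It is connected. At a point of $X$ over $T_1\cap R$ we have $\phi_1=s^nt$, and for $c\mid n$ the normalization of $z^c=s^nt$ is $z'^{\,c}=t$. Thus $S$ is smooth, and $S\to X$ is branched only along the preimage $\tilde R\subset X$ of $R$.

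An entry $c$ of the type of $f$ gives a block of $S\to\hat A$ with $n^2c$ sheets and indices $(n,n,n,n;c)$. By Proposition~\ref{chern} it contributes the vector $W_c$ given by
\begin{equation}\label{Wc}
e=c(3n^2-4n)-2n(n-2),\qquad 3\sigma=c(2n^2-4)-n^2/c.
\end{equation}

\begin{lemma}\label{gen2}
The vectors $W_c$ with $c\mid n$ generate $\Lambda_n=\{(e,\sigma)\in\Lambda : n\mid e\}$.
\end{lemma}

\begin{proof}
They lie in $\Lambda_n$, and we show that they span $\Lambda_n/p\Lambda_n$ for every prime $p$. Put $q=q_1$ and $W=W_q-qW_1$. In the coordinates $(e,\sigma)$,
$$W_1=\Big(n^2,\frac{n^2-4}3\Big),\qquad W=\Big(2(q-1)n(n-2),\ \frac{n^2(q^2-1)}{3q}\Big).$$

Let $p=2$. Since $q\equiv3$ modulo $4$, we have $e(W)\equiv4$ and $\sigma(W)\equiv0$ modulo $8$. So $W$ has odd $\chi$ and even $\sigma$, while $W_1$ has odd $\sigma$.

Let $p=3$. Since $n\equiv2$ modulo $3$ and $q\equiv2$ modulo $9$, the number $e(W)$ is divisible by $3$, while $\sigma(W)$ and $e(W_1)$ are not.

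Let $p\mid n$. In the coordinates $(e/n,3\sigma)$ we have $W_1\equiv(0,-4)$ and $W_n\equiv(4,0)$.

For any other $p$, two of the prime factors of $n$, say $q'$ and $q''$, are not $\pm1$ modulo $p$. So $1,q',q'',q'q''$ take at least three different values modulo $p$. By the Vandermonde determinant, the span contains the coefficient of $1/c$ in \eqref{Wc}. This vector and $W_1$ are independent.
\end{proof}

\begin{proposition}\label{second}
Fix any $n_0$. The surfaces of the second family with $n\ge n_0$ realize a subset of density one of the points of $\Lambda$ with $\frac29e\le\sigma\le\frac13e$. They also realize every rational ratio in $(\frac29,\frac13)$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. The ratios of $W_n$ and $W_1$ are
$$\frac{2n^2-5}{3(3n^2-6n+4)}\quad\text{and}\quad\frac{n^2-4}{3n^2},$$
and these tend to $\frac29$ and $\frac13$. Increase $n_0$ so that for $n\ge n_0$ they are within $\varepsilon/2$ of their limits. By Lemmas~\ref{cone} and~\ref{gen2}, each admissible $n\ge n_0$ gives all but finitely many points of $\Lambda_n$ with $e>0$ and ratio in $[\frac29+\varepsilon,\frac13-\varepsilon]$.

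Choose in turn three disjoint finite sets $\mathcal P_1,\mathcal P_2,\mathcal P_3$ of primes $q\ge n_0$ with $q\equiv11$ modulo $36$, such that $\prod_{q\in\mathcal P_j}(1-1/q)<\varepsilon$. Require also that each prime in $\mathcal P_j$ be congruent to $2$ modulo every prime $p\ge5$ that divides $q^2-1$ for some $q$ in an earlier set. This is possible because the reciprocals of the primes in a reduced residue class have divergent sum. Every product $q_1q_2q_3$ with $q_j\in\mathcal P_j$ is then admissible. In particular, arbitrarily large admissible numbers exist, which proves the statement on ratios.

On $\Lambda$ the coordinate $e$ is equidistributed modulo any odd number. So the points for which $e$ is divisible by none of these finitely many products have density less than $3\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\section{The links of the singular points}

Here we prove that the surfaces of the first family are aspherical. We use two facts of metric geometry.
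\begin{enumerate}
\item[(i)] Let $\kappa>0$. A locally $\CAT(\kappa)$ polyhedral complex, with finitely many shapes of cells of constant curvature $\kappa$, is $\CAT(\kappa)$ if it has no closed local geodesic shorter than $2\pi/\sqrt\kappa$ \cite[II.5.4]{BH}.
\item[(ii)] In a $\CAT(4)$ surface, a loop with geodesic curvature at most $k$ away from its base point is at least as long as a circle of geodesic curvature $k$ on the sphere of curvature $4$. The loop may pass through cone points, provided that it makes an angle of at least $\pi$ on both sides. See \cite[Theorem~1.1]{AB} and \cite[Sections~2 and~3]{Panov}.
\end{enumerate}

Pull back the flat metric $|dx|^2+|dy|^2$ from $A$ to $\bar S$. Let $P$ be a point \eqref{local} with $(c,c')\ne(1,1)$. A neighborhood of $P$ is a cone on a branched cover $L_P$ of the unit sphere $S^3$. The circle action that multiplies $u$ and $v$ by the same unit complex number lifts to a free action on $L_P$. It makes $L_P$ a circle bundle over $F_P$ with fibers of length $2\pi N$.

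Give $\CP^1$, the base of the Hopf fibration, its metric of curvature $4$ and area $\pi$. The map $F_P\to\CP^1$ has ramification index $N$ at all points over the poles $x=0$ and $y=0$. It has index $c$ over $x=y$ and index $c'$ over $x=\zeta y$. These last two points lie on the equator and divide it into arcs of lengths $\pi/6$ and $5\pi/6$. One of $c,c'$ is at least $3$, so the four indices $l_i$ satisfy
\begin{equation}\label{hyp}
\sum_i(1-1/l_i)\ge \tfrac52 .
\end{equation}
In particular the universal cover $\Sigma$ of $F_P$ is a plane. It is the universal cover of the orbifold $\CP^1(N,N,c,c')$, and we give it the pulled back metric. Let $L\to\Sigma$ be the pullback of $L_P$. All cone angles are multiples of $2\pi$, so $\Sigma$ is locally $\CAT(4)$ and $L$ is locally $\CAT(1)$.

\begin{lemma}\label{base}
$\Sigma$ is $\CAT(4)$.
\end{lemma}

\begin{proof}
The preimage of the equator is a graph $G$. Each of its faces is an $N$-fold cover of a hemisphere, branched at the pole. Suppose that there is a closed local geodesic shorter than $\pi$.

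A local geodesic that enters a face leaves it after length exactly $\pi/2$. The entry and exit points are at least $\pi/2$ apart along the boundary of the face. The function $v/u$ maps $G$ to a circle of length $N\pi$, preserving the lengths of paths, and it maps the boundary of each face bijectively. So every path in $G$ between the two points has length at least $\pi/2$. Hence our closed geodesic cannot cross a face once, and it is too short to make two crossings. It therefore lies in $G$.

Take the cone points on $G$ as vertices. If $c$ or $c'$ is $1$, all edges have length $\pi$, and we are done. Otherwise $G$ is bipartite, with edges of lengths $\pi/6$ and $5\pi/6$, so the geodesic uses only short edges. The orbifold group is the amalgam
$$(\ZZ/c*\ZZ/c')*_{\ZZ}(\ZZ/N*\ZZ/N).$$
The first factor is the group of a neighborhood of the short arc, and it injects. So the short edges form a forest, which is a contradiction. Now apply (i).
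\end{proof}

\begin{lemma}\label{link}
$L$ is $\CAT(1)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is a closed unit speed local geodesic of length $\ell<2\pi$. It is not a fiber. Let $\vartheta$ be the connection form that equals $1$ on the unit vertical vector, so that $d\vartheta$ is twice the area form of $\Sigma$.

Away from the singular fibers, $\gamma$ follows great circles of $S^3$, and $s=-\vartheta(\dot\gamma)$ is locally constant. At a point of a singular fiber the space of directions is the spherical suspension of a circle. The two directions of $\gamma$ are at distance $\pi$ in it, so their latitudes are opposite and their longitudes are at least $\pi$ apart. Hence $s$ is constant and $|s|<1$. Moreover, the projection $\bar\gamma$ of $\gamma$ to $\Sigma$ makes angles of at least $\pi$ on both sides at each cone point. Elsewhere $\bar\gamma$ follows circles of $\CP^1$. One full turn of such a circle takes time $\pi$, and the integral of the signed geodesic curvature is $2s$ per unit time. (These facts can be read off from the great circle $(e^{-it}\cos\psi,e^{it}\sin\psi)$, for which $s=\cos2\psi$.)

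By Lemma~\ref{base} and (ii), every loop of $\bar\gamma$ takes time at least $\pi$. A self-intersection would divide $\bar\gamma$ into two loops. So $\bar\gamma$ is simple, and it bounds a disk $\Omega\subset\Sigma$ of some area $a$. Orient $\gamma$ so that $\bar\gamma=\partial\Omega$. Let $\theta_j\ge\pi$ be the angles of $\Omega$ at the cone points on its boundary, and let $2\pi k_i$ be the cone angles in its interior. By Gauss--Bonnet,
\begin{equation}\label{GB}
4a+2s\ell=2\pi+\sum_j(\theta_j-\pi)+2\pi\sum_i(k_i-1)>0 .
\end{equation}
Since $\gamma$ is closed, Stokes' theorem gives $-s\ell\equiv2a$ modulo $2\pi N$. So the left side of \eqref{GB} is at least $4\pi N$, and
\begin{equation}\label{big}
a>(N-1)\pi=134\pi .
\end{equation}

We now bound $a$ from above. The curve $\gamma$ meets a singular fiber, since otherwise it would cover a whole great circle. Consecutive meetings are at least $\pi/6$ apart in time, so there are at most $11$ of them. At most one of the intervals between them is longer than $\pi$. So the image of $\bar\gamma$ in $\CP^1$ is traced out by at most $12$ circular arcs, each making at most one full turn.

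Let $\mu(z)$ be the number of preimages in $\Omega$ of a general point $z\in\CP^1$. It changes by one when $z$ crosses an arc, and a general great circle meets each arc at most twice. So the values of $\mu$ differ by at most $24$. Its mean value is $a/\pi$, and hence $\mu\ge\mu_0:=a/\pi-24>0$. In particular, the angles of $\Omega$ at the points over any one branch point add up to at least $2\pi\mu_0$. Together with \eqref{hyp} this gives
$$\sum_j\theta_j+2\pi\sum_i(k_i-1)\ge2\pi\mu_0\sum_i(1-1/l_i)\ge5a-120\pi .$$
Now \eqref{GB} gives $4a+4\pi>2\pi-11\pi+5a-120\pi$, that is, $a<133\pi$. This contradicts \eqref{big}, and (i) finishes the proof.
\end{proof}

\begin{proposition}\label{asph1}
Every surface $S$ of the first family is aspherical.
\end{proposition}

\begin{proof}
Triangulate $A$ by flat simplices so that the $T_i$ are subcomplexes, and lift the triangulation to $\bar S$. Away from the points $P$ with $(c,c')\ne(1,1)$, the space $\bar S$ is locally a product of two plane cones whose angles are multiples of $2\pi$. At the points with $c=c'=1$ this holds because $T_1$ and $T_2$ are orthogonal. Such products are $\CAT(0)$.

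Define a complex of groups over $\bar S$ as follows. Near each remaining point $P$, take the quotient of the cone on $L$ by $\pi_1(F_P)$. This group acts freely on $L$, so we can extend by trivial groups elsewhere. By Lemma~\ref{link} all local developments are $\CAT(0)$. A complex of groups with this property is developable, and its simply connected development $Z$ is $\CAT(0)$ \cite[III.$\mathcal C$.4.17]{BH}. So $Z$ is contractible.

The map $Z\to\bar S$ is a covering away from these points $P$. Over a small neighborhood of $P$ it is a disjoint union of cones on $L$. Replace each such cone by the disk bundle over $\Sigma$ with boundary $L$. The result is a covering space of $S$. The disk bundles are contractible, so this covering space is homotopy equivalent to $Z$.
\end{proof}

\section{Closing the cusps}

The surface $M=\hat A\setminus\bigcup T_i$ is a finite volume quotient of the complex ball by a torsion-free lattice, and $\hat A$ is its toroidal compactification \cite{Hirz,Holz}. So the surface $X$ of Section 4 is the toroidal compactification of a finite unramified cover of $M$. We need a version of the cusp closing of \cite{HS} that keeps track of $\tilde R$, and we include a proof.

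\begin{lemma}\label{cusp}
If $n$ is large enough, then $X$ has a Riemannian metric of nonpositive sectional curvature in which $\tilde R$ is totally geodesic.
\end{lemma}

\begin{proof}
Let $Y$ be a circle bundle over a flat torus with local coordinates $\xi,\eta$, and let $\theta$ be a connection form with $d\theta=2\,d\xi\wedge d\eta$. On the product of an interval and $Y$ consider the metric
$$dt^2+k(t)^2\theta^2+h(t)^2(d\xi^2+d\eta^2).$$
A cusp of our cover of $M$ has this form, with $t<t_1$, $h=e^t/2$ and $k=e^{2t}/4$. The compactification collapses the circles at $t=-\infty$. By shifting $t$ and rescaling $\theta,\xi,\eta$ we arrange that $\theta$ has period $6\pi$ on the circles. The circles at the level $t_1$ then have length $\frac32\pi e^{2t_1}$. Use the preimages of fixed disjoint cusps of $M$. Their circles are $n$ times as long as those in $M$, so $t_1\to\infty$ as $n\to\infty$.

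Put $a=h'/h$, $b=k'/k$ and $\epsilon=k/h^2$. In the coframe $(\omega^0,\dots,\omega^3)=(dt,k\theta,h\,d\xi,h\,d\eta)$ the connection forms are
$$\omega^1_0=b\omega^1,\quad \omega^2_0=a\omega^2,\quad \omega^3_0=a\omega^3,\quad
\omega^1_2=\epsilon\omega^3,\quad \omega^1_3=-\epsilon\omega^2,\quad \omega^2_3=-\epsilon\omega^1.$$
Take a plane with Pl\"ucker coordinates $p_{ij}$, so that $\sum p_{ij}^2=1$ and $p_{01}p_{23}=p_{02}p_{13}-p_{03}p_{12}$. The structure equations show that its curvature is $-Q-6\epsilon(b-a)p_{01}p_{23}$, where
$$Q=\frac{k''}{k}p_{01}^2+\frac{h''}{h}(p_{02}^2+p_{03}^2)+(ab-\epsilon^2)(p_{12}^2+p_{13}^2)+(a^2+3\epsilon^2)p_{23}^2 .$$

Take $h=\cosh t$ and $k=\lambda\sinh t\cosh t$ for $t>0$, with a constant $\frac13\le\lambda\le1$, and put $\tau=\tanh t$. Then $\epsilon(b-a)=\lambda$, and the four coefficients of $Q$ are
$$4,\qquad 1,\qquad 1+(1-\lambda^2)\tau^2,\qquad (1+3\lambda^2)\tau^2 .$$
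Using the Pl\"ucker relation and $1+3\lambda^2\ge4\lambda^2$, we get $Q\ge(2+8\lambda\tau)|p_{01}p_{23}|$. So for $\lambda=\frac13$ the curvature is nonpositive for all $t$. For $t\ge1$ we have $\tau>\frac34$, so $Q\ge8\lambda|p_{01}p_{23}|$ and $Q\ge\frac12$. In that range the curvature is at most $-\frac18$ for every $\lambda$.

The curvature is a continuous function of $\epsilon$ and of the first two derivatives of $\log h$ and $\log k$, and these are bounded for $t\ge1$. So we can take $\lambda=\frac13$ for $t\le1$ and then let $\lambda$ increase slowly to $1$, keeping the curvature negative. Further out, $\log h$ and $\log k$ differ from $\log(e^t/2)$ and $\log(e^{2t}/4)$ by exponentially small terms, which we cut off. This gives a nonpositively curved metric on $t>0$ that agrees with the cusp metric for $t\ge t_0$, where $t_0$ is an absolute constant. Since $k'(0)=\frac13$ and $\theta$ has period $6\pi$, it extends smoothly when the circles at $t=0$ are collapsed. For large $n$ we have $t_1>t_0$ in every cusp, and we obtain a metric on $X$.

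The involution $-1$ of $A$ induces a holomorphic isometry of $M$ that fixes $R\cap M$ pointwise. In each cusp it preserves $t$, $\theta$ and $d\xi^2+d\eta^2$. So $\tilde R$ meets each closed cusp in a union of disk fibers. Near points of $\tilde R$ over $M$, the involution lifts to a local isometry of the new metric with fixed set $\tilde R$. Hence $\tilde R$ is totally geodesic.
\end{proof}

\begin{proposition}\label{asph2}
If $n$ is large enough, then every surface $S$ of the second family is aspherical.
\end{proposition}

\begin{proof}
The cover $S\to X$ is branched only along $\tilde R$. A finite cover of a closed nonpositively curved manifold, branched along a closed totally geodesic submanifold of codimension two, is locally $\CAT(0)$ in the induced length metric \cite[4.4]{Gromov}. So the claim follows from Lemma~\ref{cusp} and the Cartan--Hadamard theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
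Part (a) follows from Propositions~\ref{first} and~\ref{asph1}. The strip $0\le\sigma<\sigma_0$ has density zero, so (b) follows from (a) and Propositions~\ref{second} and~\ref{asph2}. For (c), the rational slopes in $(2,\frac83]$ are given by (a), and those in $(\frac83,3)$ by Propositions~\ref{second} and~\ref{asph2}. Products of curves of genus at least two have slope $2$, and compact ball quotients have slope $3$.
\end{proof}

\end{document}
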